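\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cc}{\curvearrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Property (T) and the Furstenberg Entropy of Gaussian Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bowen, Hartman and Tamuz
  that characterizes property (T) by a gap in the Furstenberg entropy
  of ergodic, properly nonsingular actions. For a countable group $G$
  without property (T), we find actions of small entropy among the
  ergodic components of an explicit Gaussian measure on $\R^G$. The
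  proof starts from the definition of property (T), and quotes only
  the ergodic decomposition theorem.
\end{abstract}

\section{Introduction}

Let a countable group $G$ act measurably on a probability space
$(X,\eta)$. The action is {\em nonsingular} when each $g_*\eta$ has
the same null sets as $\eta$. It is {\em properly nonsingular} when,
in addition, no $G$-invariant probability measure has the same null
sets as $\eta$.

Let $\mu$ be a {\em generating} probability measure on $G$, meaning
that each element of $G$ is a product of elements of positive
$\mu$-measure. The {\em Furstenberg entropy} of a nonsingular action
is
$$h_\mu(X,\eta)=\sum_{g\in G}\mu(g)\int_X-\log
\frac{dg^{-1}_*\eta}{d\eta}\,d\eta .$$
Each of these integrals lies in $[0,\infty]$, by Jensen's
inequality. One says that $(G,\mu)$ has an {\em entropy gap} when
$h_\mu$ has a positive lower bound on the class of ergodic, properly
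nonsingular actions.

Recall that $G$ fails to have {\em property (T)} exactly when some
unitary representation $\pi$ with no non-zero invariant vector has
unit vectors $v_j$ such that $\|\pi(g)v_j-v_j\|\to0$ for each
$g\in G$. Our aim is a simple proof of the following result.

\begin{maintheorem}[Bowen, Hartman and Tamuz~\cite{BHT}]\label{thm:main}
  For a countable group $G$, the following are equivalent.
  \begin{enumerate}
  \item $G$ has property (T).
  \item $(G,\mu)$ has an entropy gap for every generating measure $\mu$.
  \item $(G,\mu)$ has an entropy gap for some generating measure $\mu$.
  \end{enumerate}
\end{maintheorem}

No moment or symmetry condition is imposed on $\mu$, and $G$ need not
be finitely generated. The implication $(1)\Rightarrow(2)$ goes back
to Nevo~\cite{Nevo}, and is proved in Appendix~\ref{sec:T}. The
substance of the theorem is $(3)\Rightarrow(1)$.

Our model for this implication is a short translation of the real
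line, which barely changes the normal distribution and yet carries
every point to infinity (Section~\ref{sec:Z}). For a general group
without property (T), the translation is replaced by a Hilbert space
cocycle $b$ that is small on average but unbounded
(Section~\ref{sec:cocycle}). We then let $G$ shift the coordinates of
$\R^G$, equipped with the centered Gaussian measure of covariance
$1+\langle b(k),b(l)\rangle$. Each Radon--Nikodym derivative of this
action depends on just two coordinates, and the entropy is
$\frac12\sum_g\mu(g)\|b(g)\|^2$ (Section~\ref{sec:entropy}). Since $b$
is unbounded, a fixed sequence of coordinates escapes to infinity
almost surely. This is impossible under an invariant probability
measure, and it remains true in the ergodic components
(Section~\ref{sec:proof}).

\subsection{Related literature}
\subsubsection{Earlier proofs}
The proof in~\cite{BHT} begins with the theorem of Connes and
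Weiss~\cite{CW}, and adapts a lemma of Jones and Schmidt~\cite{JS} to
build a cocycle into $\bigoplus_{n}\Z/2\Z$ satisfying a moment
bound. It then forms skew-products with biased Bernoulli measures,
excludes invariant measures by two cohomological arguments, and passes
to an ergodic component. We borrow this last step, and need none of
the others.

Later work gives stronger conclusions by means of more
theory. Danilenko~\cite{Dan} combines~\cite{CW,JS} with orbit theory
to realize every positive entropy value by a free ergodic action of
type $\mathrm{III}_1$. Danilenko, Kosloff and Roy~\cite{DKR} realize
every positive value by a nonsingular Poisson suspension. Closest to
our argument is the work of Arano, Isono and Marrakchi~\cite{AIM}, who
also start from a Hilbert space cocycle. They extend the Gaussian
functor to affine isometric actions and develop ergodicity criteria
for it. In their Theorem~E they recover Theorem~\ref{thm:main} with
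weakly mixing actions of stable type $\mathrm{III}_1$.

We do not obtain these refinements. In exchange, we use no strong
ergodicity, weak mixing or orbit theory, and no theorem on the
equivalence of product, Gaussian or Poisson measures. Nonsingularity
will come from the translation invariance of Lebesgue measure on $\R$,
and proper nonsingularity from bounded convergence.

\subsubsection{Cocycles and Gaussian processes}
The objects that we use are known; the contribution here is the short
route from them to Theorem~\ref{thm:main}. Lemma~\ref{lem:cocycle} is
the standard construction behind Guichardet's half of the
Delorme--Guichardet theorem (see~\cite[Chapter 2]{BHV}), with the
displacements weighted by $\mu$. The use of Gaussian processes to turn
the failure of property (T) into dynamics comes from~\cite{CW}.

The infinite invariant measure $m$ of Section~\ref{sec:entropy} is the
path space form of the Gaussian skew-product, studied for $\Z$ by
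Lema\'nczyk, Lesigne and Skrenty~\cite{LLS} and for general groups by
Marrakchi and Vaes~\cite{MV}. Delabie and Zumbrunnen~\cite{DZ} apply
this skew-product to the Haagerup property. The invariance of $m$ is
also familiar in probability; see Kabluchko~\cite{Kab}. Other
characterizations of property (T) by infinite invariant measures are
due to Robertson and Steger~\cite{RS} and to Jolissaint~\cite{Jol}.

\section{The case of $\Z$}\label{sec:Z}
This example serves only as motivation. Let $\Z$ act on $\R$ by
$k\cdot t=t+\delta k$, where $\delta>0$, and let $\eta$ be the
standard normal distribution. Then
$$h_\mu(\R,\eta)=\sum_k\mu(k)\int_\R\frac{(t+\delta k)^2-t^2}{2}\,d\eta(t)
=\frac12\sum_k\mu(k)(\delta k)^2,$$
which tends to zero with $\delta$ if $\mu$ has a finite second
moment. The action is not ergodic, but this is harmless: every orbit
escapes to infinity, so every ergodic component is properly
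nonsingular. The next section provides a substitute for the map
$k\mapsto\delta k$, for any group without property (T) and any
generating measure.

\section{Small unbounded cocycles}\label{sec:cocycle}

Let $H$ be a separable real Hilbert space. We consider maps
$b\colon G\to H$ such that
\begin{equation}\label{eq:b}
  b(e)=0\quad\text{and}\quad\|b(gk)-b(gl)\|=\|b(k)-b(l)\|
  \quad\text{for all }g,k,l\in G.
\end{equation}
These are the only properties of a cocycle that we will need. Taking
$k=e$ and $l=g^{-1}$ shows that $\|b(g)\|=\|b(g^{-1})\|$.

\begin{lem}\label{lem:cocycle}
  Let $G$ be a countable group without property (T), let $\mu$ be a
  generating measure, and let $\epsilon>0$. Then there is an unbounded
  map $b$ satisfying~\eqref{eq:b} such that
  $\sum_g\mu(g)\|b(g)\|^2<\epsilon$.
\end{lem}

\begin{proof}
  Take $\pi$ and $v_j$ as in the introduction. By bounded convergence,
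  $\sum_g\mu(g)\|\pi(g)v_j-v_j\|^2\to0$. Rescaling a subsequence, we
  obtain vectors $\xi_1,\xi_2,\ldots$ with
  $$\|\xi_n\|=n\quad\text{and}\quad
  \sum_g\mu(g)\|\pi(g)\xi_n-\xi_n\|^2<2^{-n}\epsilon.$$
  Put $b(g)=(\pi(g)\xi_n-\xi_n)_{n\ge1}$. In the $\ell^2$ norm we have
  $\sum_g\mu(g)\|b(g)\|^2<\epsilon$. Hence $\|b(g)\|$ is finite on the
  support of $\mu$, and so on all of $G$, because
  $\|b(gk)\|\le\|b(g)\|+\|b(k)\|$. Let $H$ be the closed real span of
  $b(G)$, with the real part of the inner product. Since $\pi$ is
  unitary, \eqref{eq:b} holds.

  Suppose that $\|b(g)\|\le R$ for all $g$. Then the closed convex
  hull of $\pi(G)\xi_n$ lies within distance $R$ of $\xi_n$. Its
  unique vector of least norm is invariant, and is therefore
  zero. Thus $n=\|\xi_n\|\le R$ for every $n$, which is absurd.
\end{proof}

\section{Entropy for Gaussian shifts}\label{sec:entropy}

Let $G$ act on $X=\R^G$ by $(gx)_k=x_{g^{-1}k}$. For $t\in\R$, write
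$x+t$ for the point $(x_k+t)_{k\in G}$. Let $\varphi$ be the standard
normal density, and put
$$w(x)=\varphi(x_e),$$
so that $0<w<1$.

Given $b\colon G\to H$ satisfying~\eqref{eq:b}, choose an orthonormal
basis $(u_i)$ of $H$ and independent standard normal variables
$T,N_1,N_2,\ldots$. The $L^2$-convergent sums
$$Z_k=\sum_i\langle b(k),u_i\rangle N_i\qquad(k\in G)$$
form a centered Gaussian process $Z$ with $Z_e=0$ and
$\E(Z_k-Z_l)^2=\|b(k)-b(l)\|^2$. Let $\eta$ be the law of $Z+T$ on
$X$.

\begin{prop}\label{prop:gauss}
  The action $G\cc(X,\eta)$ is nonsingular, and for each $g\in G$,
  \begin{equation}\label{eq:rn}
    \frac{dg_*^{-1}\eta}{d\eta}(x)=\frac{w(gx)}{w(x)}.
  \end{equation}
  The logarithm of this function is $\eta$-integrable. Furthermore,
  \begin{equation}\label{eq:two}
    h_\mu(X,\eta)=\frac12\sum_g\mu(g)\|b(g)\|^2
    \qquad\text{and}\qquad
    \int_X w(gx)\,d\eta(x)\le\frac1{\sqrt{1+\|b(g)\|^2}}.
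  \end{equation}
\end{prop}

\begin{proof}
  Define a measure $m$ on $X$ by
  $$\int_X F\,dm=\E\int_\R F(Z+t)\,dt$$
  for Borel $F\ge0$. Since $w(Z+t)=\varphi(t)$, we have
  $d\eta=w\,dm$.

  We claim that $m$ is invariant. Fix $g$, and let
  $Z'=gZ-Z_{g^{-1}}$. This centered Gaussian process vanishes at $e$,
  and $\E(Z'_k-Z'_l)^2=\E(Z_k-Z_l)^2$ by~\eqref{eq:b}. By polarization
  it has the same covariance as $Z$, and hence the same law. As $dt$
  is translation invariant,
  $$\int_X F(gx)\,dm(x)=\E\int_\R F(Z'+Z_{g^{-1}}+t)\,dt
  =\E\int_\R F(Z'+t)\,dt=\int_X F\,dm.$$
  This proves the claim. It follows that
  $\eta(gB)=\int_Bw(gx)\,dm(x)$ for Borel $B\subseteq X$, which gives
  nonsingularity and~\eqref{eq:rn}.

  Under $\eta$, the coordinates $x_e$ and $x_{g^{-1}}$ are centered
  normal variables, with variances $1$ and $1+\|b(g)\|^2$. Hence
  $$-\log\frac{w(gx)}{w(x)}=\frac{x_{g^{-1}}^2-x_e^2}{2}$$
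  is integrable with mean $\frac12\|b(g)\|^2$, which is the entropy
  formula. Finally, $w(gx)=\varphi(x_{g^{-1}})$, the density of
  $x_{g^{-1}}$ is at most $(1+\|b(g)\|^2)^{-1/2}$, and
  $\int_\R\varphi=1$. This gives the inequality.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

We use the ergodic decomposition theorem in its usual form for
quasi-invariant measures; see Greschonig and
Schmidt~\cite[Theorem 1.1]{GS}.

\begin{thm}[Ergodic decomposition]\label{thm:dec}
  Let a countable group $G$ act by Borel maps on a standard Borel
  space $X$, and let $r\colon G\times X\to(0,\infty)$ be a Borel map
  with $r(gk,x)=r(g,kx)r(k,x)$. Let $M$ be the set of quasi-invariant
  probability measures $\nu$ on $X$ such that
  $dg_*^{-1}\nu/d\nu=r(g,\cdot)$ for all $g$. Then every $\eta\in M$
  can be written as $\eta=\int_Y\eta_y\,dP(y)$, where $(Y,P)$ is a
  probability space and $(\eta_y)_{y\in Y}$ is a measurable family of
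  ergodic measures in $M$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:nevo} gives $(1)\Rightarrow(2)$, and
  $(2)\Rightarrow(3)$ holds because generating measures exist. To
  prove $(3)\Rightarrow(1)$, suppose that $G$ lacks property (T), and
  fix a generating measure $\mu$ and $\epsilon>0$. Take $b$ from
  Lemma~\ref{lem:cocycle}, and let $\eta$ be the corresponding measure
  on $X=\R^G$. By~\eqref{eq:two}, $h_\mu(X,\eta)<\epsilon$.

  Choose $g_1,g_2,\ldots$ with $\|b(g_n)\|\ge2^n$. By~\eqref{eq:two}
  the function $\sum_nw(g_nx)$ is $\eta$-integrable, so the set
  $$A=\{x\in X: w(g_nx)\to0\}$$
  has $\eta(A)=1$. No invariant probability measure $\lambda$ has
  $\lambda(A)=1$, since bounded convergence would then give
  $$0<\int_X w\,d\lambda=\int_X w(g_nx)\,d\lambda(x)\longrightarrow0.$$

  Now write $\eta=\int_Y\eta_y\,dP(y)$ as in Theorem~\ref{thm:dec},
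  with $r(g,x)=w(gx)/w(x)$. Almost every $\eta_y$ gives full measure
  to $A$, and so is properly nonsingular. Each $\log r(g,\cdot)$ is
  $\eta$-integrable, and each integral $\int_X-\log r(g,x)\,d\eta_y(x)$
  is nonnegative. Hence the theorems of Fubini and Tonelli give
  $$\int_Y h_\mu(X,\eta_y)\,dP(y)=h_\mu(X,\eta)<\epsilon.$$
  Some $\eta_y$ is therefore ergodic, properly nonsingular, and of
  entropy less than $\epsilon$. As $\epsilon$ and $\mu$ were
  arbitrary, (3) fails.
\end{proof}

Note that this action preserves the infinite $\sigma$-finite measure
$w^{-1}\,d\eta_y$. So Theorem~\ref{thm:main} remains true if the gap
is required only of ergodic actions that have an equivalent infinite
$\sigma$-finite invariant measure.

\appendix
\section{The gap for groups with property (T)}\label{sec:T}

\begin{thm}[Nevo]\label{thm:nevo}
  If a countable group $G$ has property (T), then $(G,\mu)$ has an
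  entropy gap for each generating measure $\mu$.
\end{thm}

The idea, which is Nevo's~\cite{Nevo}, is that entropy controls how
far the Koopman representation moves the constant function. We apply
it to one group element at a time. This avoids the convolution powers
and operator norms used in~\cite[Appendix A]{BHT}.

\begin{proof}
  A nonsingular action $G\cc(X,\eta)$ gives a unitary representation
  $\pi(g)f=(dg_*\eta/d\eta)^{1/2}\,f\circ g^{-1}$ on
  $L^2(X,\eta)$. Write $r=dg_*^{-1}\eta/d\eta$. Since
  $\int_X r\,d\eta=1$ and $2-2\sqrt r\le-\log r$,
  $$\|\pi(g)1-1\|^2=\|\pi(g^{-1})1-1\|^2=\int_X(2-2\sqrt r)\,d\eta
  \le\int_X-\log r\,d\eta.$$
  Hence $\mu(g)\|\pi(g)1-1\|^2\le h_\mu(X,\eta)$.

  Suppose that there are ergodic, properly nonsingular actions
  $G\cc(X_n,\eta_n)$ with $h_\mu(X_n,\eta_n)\to0$, and let $\pi_n$ be
  their representations. Then $\|\pi_n(g)1-1\|\to0$ for $g$ in the
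  support of $\mu$, and so for all $g$ by the triangle inequality. By
  property (T), $\bigoplus_n\pi_n$ has a non-zero invariant
  vector. Thus some $\pi_n$ has one, say $f$, of norm $1$. The
  probability measure $|f|^2\,d\eta_n$ is invariant. The set
  $\{f\ne0\}$ is invariant up to null sets, so it is conull by
  ergodicity. Hence $|f|^2\,d\eta_n$ is equivalent to $\eta_n$, which
  contradicts proper nonsingularity.
\end{proof}

\end{document}
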